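\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vr}{\varrho}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\subjclass[2020]{35B25, 35Q30, 76D05, 76D10}
\keywords{boundary layers, vanishing viscosity, Navier friction boundary condition, uniform convergence}

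\begin{document}

\title[Optimal uniform rates with Navier boundary conditions]
{Optimal uniform convergence rates for the Navier-Stokes equations with generalized Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vanishing viscosity limit in a bounded domain in $\R^3$ under generalized Navier boundary conditions. On any time interval on which the Euler velocity is $C^1$ in space, we show that for small viscosity $\ep$ the Navier-Stokes velocity is bounded and converges uniformly at the optimal rate $\ep^{1/2}$, and we identify the limit of the rescaled error. After the boundary layer is subtracted, the uniform error is of order $\ep^{(1+\gamma)/2}$ for $C^{1,\gamma}$ flows and of order $\ep$ for $C^{2,\gamma}$ flows; both rates are sharp. This improves the rates $\ep^{3/8-\delta}$ near the boundary and $\ep^{3/4-\delta}$ in the interior, which Gie and Kelliher obtained for a short time and for unforced flows with data in $H^7$. For Lipschitz Euler flows we prove the rate $\ep^{1/2}$ for a short time. Using the recent construction of forced Navier-Stokes blowup, we show that for such flows it can fail at later times.
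\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $\Omega$ be a bounded domain in $\R^3$ with boundary $\Gamma$ and outer unit normal $\n$. An incompressible fluid of viscosity $\ep>0$ filling $\Omega$ obeys the Navier-Stokes equations,
\begin{equation}\label{e:NS}
\left\{\begin{array}{rl}
\pa_t u^\ep-\ep\Delta u^\ep+u^\ep\cdot\nabla u^\ep+\nabla p^\ep=f&\text{in }(0,T)\times\Omega,\\
\dv u^\ep=0&\text{in }(0,T)\times\Omega,\\
u^\ep|_{t=0}=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
We compare $u^\ep$ with the solution of the Euler equations having the same force and initial velocity,
\begin{equation}\label{e:Euler}
\left\{\begin{array}{rl}
\pa_t u^0+u^0\cdot\nabla u^0+\nabla p^0=f&\text{in }(0,T)\times\Omega,\\
\dv u^0=0&\text{in }(0,T)\times\Omega,\\
u^0\cdot\n=0&\text{on }(0,T)\times\Gamma,\\
u^0|_{t=0}=u_0&\text{in }\Omega.
\end{array}\right.
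\end{equation}
On $u^\ep$ we impose the generalized Navier conditions of Gie and Kelliher \cite{GK},
\begin{equation}\label{e:BC}
u^\ep\cdot\n=0,\qquad[\mathbf S(u^\ep)\n]_{\tan}+\cA u^\ep=0\quad\text{on }\Gamma.
\end{equation}
Here $\mathbf S(u)$ is the symmetric part of $\nabla u$, and $\cA$ is a field of linear maps of the tangent planes of $\Gamma$, with no sign or symmetry condition. The choice $\cA=\alpha I$ gives Navier's friction law, and the shape operator gives the condition $(\curl u^\ep)\times\n=0$.

Throughout the paper we assume that
\begin{equation}\label{e:standing}
\Gamma\in C^5,\quad\cA\in L^\infty(\Gamma),\quad f\in L^2((0,T)\times\Omega),\quad u^0\in L^\infty(0,T;W^{1,\infty}(\Omega)).
\end{equation}
The Euler velocity misses \eqref{e:BC} by the amount
\[
g=2\big([\mathbf S(u^0)\n]_{\tan}+\cA u^0\big),
\]
and this creates a boundary layer. Its profile, found by Iftimie and Sueur \cite{IS}, is a tangent vector $V(t,x,z)$, defined for $x\in\Gamma$ and $z\ge0$, that solves
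\begin{equation}\label{e:profile}
\begin{gathered}
\big[(\pa_t+u^0\cdot\nabla)V+V\cdot\nabla u^0\big]_{\tan}+(\n\cdot\mathbf S(u^0)\n)\,z\pa_zV=\pa_z^2V,\\
\pa_zV|_{z=0}=g,\qquad V|_{t=0}=0.
\end{gathered}
\end{equation}
We define $V$ by the explicit formula \eqref{e:V}, which makes sense when $\nabla u^0$ and $\cA$ are continuous and gives $|V|\le Ce^{-cz^2}$. Let $d\in C^5(\overline\Omega)$ be positive in $\Omega$ and equal to $\dist(\cdot,\Gamma)$ near $\Gamma$, let $\pi(x)$ be a point of $\Gamma$ nearest to $x$, and set
\[
\theta^\ep(t,x)=\sqrt\ep\,V\big(t,\pi(x),d(x)/\sqrt\ep\big).
\]
Our main result is the following.

\begin{theorem}\label{T:main}
Assume \eqref{e:standing}, that $u^0\in C([0,T];C^1(\overline\Omega))$, and that $\cA$ is continuous. For all sufficiently small $\ep$, problem \eqref{e:NS}, \eqref{e:BC} has a unique Leray-Hopf solution $u^\ep$ on $[0,T]$, and
\begin{equation}\label{e:rate}
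\norm{u^\ep(t)-u^0(t)}_{L^\infty(\Omega)}\le\kappa\sqrt{\ep t},\qquad0\le t\le T,
\end{equation}
where $\kappa$ depends only on $\Omega$, $T$, and the norms of $\cA$ and $u^0$ in \eqref{e:standing}. Moreover, for $0<\gamma<1$, the remainder $r^\ep=u^\ep-u^0-\theta^\ep$ satisfies
\begin{align}
\norm{r^\ep}_{L^\infty([0,T]\times\Omega)}&=o(\ep^{1/2}),\label{e:r0}\\
\norm{r^\ep}_{L^\infty([0,T]\times\Omega)}&=O(\ep^{(1+\gamma)/2})&&\text{if }u^0\in L^\infty(0,T;C^{1,\gamma}),\ \cA\in C^\gamma,\label{e:r1}\\
\norm{r^\ep}_{L^\infty([0,T]\times\Omega)}&=O(\ep)&&\text{if }u^0\in L^\infty(0,T;C^{2,\gamma}),\ \cA\in C^{1,\gamma}.\label{e:r2}
\end{align}
\end{theorem}

The time $T$ is restricted only by the lifespan of the Euler solution, and $u_0$ need not satisfy the second condition in \eqref{e:BC}.

\begin{remark}\label{R:optimal}
By \eqref{e:r0},
\[
\lim_{\ep\to0}\ep^{-1/2}\norm{u^\ep-u^0}_{L^\infty([0,T]\times\Omega)}=\sup|V|.
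\]
This is positive unless $g\equiv0$, so \eqref{e:rate} is optimal for every Euler flow that does not itself satisfy \eqref{e:BC}. For the same flows, the error in $L^\infty(0,T;L^p)$ is at least $c\,\ep^{1/2+1/(2p)}$, and \eqref{e:r1} gives the matching upper bound when $\gamma\ge1/p$. Since $\theta^\ep$ is exponentially small away from $\Gamma$, \eqref{e:r1} and \eqref{e:r2} are also the interior rates for $u^\ep-u^0$. They are sharp; see Remark \ref{R:sharp}.
\end{remark}

The constant in \eqref{e:rate} involves only the Lipschitz norm of $u^0$, so it is natural to ask whether the continuity of $\nabla u^0$ can be dropped. The answer depends on the length of the time interval.

\begin{theorem}\label{T:Lip}
{\rm(i)} Assume only \eqref{e:standing}. There are $T_0>0$ and $\kappa$, depending on the same quantities as $\kappa$ in Theorem \ref{T:main}, such that for every $\ep\in(0,1]$ the Leray-Hopf solution is unique on $[0,T_0]$ and satisfies \eqref{e:rate} there.

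{\rm(ii)} Let $\Omega$ and $\cA$ be as in \eqref{e:standing}, and let $T=2$. There is a solution of \eqref{e:Euler} with $u_0=0$ for which $u^0$ and $f$ are Lipschitz, vanish near $\Gamma$, and are smooth for $x$ away from one point, and there is a sequence $\ep_j\to0$, such that
\[
\ep_j^{-1/2}\norm{u^{\ep_j}-u^0}_{L^\infty([0,T]\times\Omega)}\to\infty
\]
for any choice of Leray-Hopf solutions $u^{\ep_j}$.
\end{theorem}

Part (ii) relies on the blowup theorem of the recent manuscript \cite{OAI}, quoted below as Theorem \ref{T:blowup}. Nothing else in the paper depends on that theorem. We do not know whether an example as in (ii) exists with $f=0$.

The vanishing viscosity limit under Navier conditions was established in two dimensions by Clopeau, Mikeli\'c, and Robert \cite{CMR}, and in three dimensions, in the energy norm, by Iftimie and Planas \cite{IP}. Iftimie and Sueur \cite{IS} justified the boundary layer expansion in that norm and obtained the rate $\ep^{3/4}$. Uniform convergence was proved by Masmoudi and Rousset \cite{MR} from bounds, independent of $\ep$, in conormal Sobolev spaces. Gie and Kelliher \cite{GK} interpolated between those bounds and the energy estimate. For $u_0\in H^m$ with $m>6$ and $f=0$, on the time interval of \cite{MR}, they obtained the uniform rates
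\begin{equation}\label{e:GK}
\ep^{\frac38-\frac3{8(m-1)}}\ \text{ near }\Gamma,\qquad\ep^{\frac34-\frac9{8m}}\ \text{ in the interior},
\end{equation}
and they pointed to $1/2$ as the optimal exponent near $\Gamma$ for $C^\infty$ data. Since $H^3\subset C^{1,1/2}$ and $H^4\subset C^{2,1/2}$, Theorem \ref{T:main} replaces \eqref{e:GK} by $\ep^{1/2}$ and $\ep^{3/4}$ when $m=3$, and by $\ep^{1/2}$ and $\ep$ when $m\ge4$.

The closest later result known to us is that of Wang, Xin, and Zang \cite{WXZ}. They obtained the uniform rate $\ep^{1/2}$ in the special case $(\curl u^\ep)\times\n=0$, for data in $H^s$, $s\ge6$, that satisfy this boundary condition. For general symmetric $\cA$, Xiao and Xin \cite{XX} state the exponent $2/5-\delta$ for $H^3$ data satisfying the hypotheses of \cite{MR}. (They deduce it from an $L^2$ rate $\ep^{1-\delta}$, which by Remark \ref{R:optimal} requires $g\equiv0$.) In the half-space, Ayd{\i}n and Kukavica \cite{AK} and Ayd{\i}n \cite{Ay} lowered the regularity needed in \cite{MR} to Lipschitz data with four and three conormal derivatives, respectively, with the uniform rate $\ep^{1/5}$. For very smooth flows, strong norms can also be reached through expansions of high order, as is done in related problems in \cite{LSZ,TWZ}.

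We use neither conormal derivatives nor an expansion of high order, and, unlike \cite{MR,AK,Ay}, we do not bound $\nabla u^\ep$ in $L^\infty$. Instead we evaluate $u^\ep-u^0$ at a point by duality, using the adjoint of the Navier-Stokes equations linearized about $u^0$. The vorticity equation of the adjoint problem contains no second derivative of $u^0$. This allows us to show, for Lipschitz $u^0$ and uniformly in $\ep$, that the gradient of the adjoint Green's function obeys the same $L^1$ bound as the gradient of the heat kernel and is concentrated near a single particle path. Because of this concentration, it is enough to use a corrector frozen along one path on $\Gamma$, so no tangential derivative of $V$ is needed.

In Section \ref{S:exist} we set up the weak formulation, state the adjoint estimate, and prove Theorem \ref{T:Lip}(i). Section \ref{S:C1} proves all of Theorem \ref{T:main} except \eqref{e:r2}, which is proved in Section \ref{S:C2}. Section \ref{S:Lip} contains the example of Theorem \ref{T:Lip}(ii). The adjoint estimate is proved in Appendix \ref{A:adjoint}, and Appendix \ref{A:lemmas} collects auxiliary facts.

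\section{Existence and Uniqueness Theorems}\label{S:exist}

\noindent From now on $0<\ep\le1$, and we write
\[
h=\sqrt\ep,\qquad U=u^0,\qquad\omega=\curl U,\qquad D=\pa_t+U\cdot\nabla,\qquad\nu=\nabla d.
\]
Repeated indices are summed, and $(\cdot,\cdot)$ and $\norm\cdot$ are the inner product and norm of $L^2(\Omega)$. We let
\[
H=\{u\in L^2(\Omega)^3:\dv u=0,\ u\cdot\n=0\text{ on }\Gamma\},\qquad H^1_\sigma=H\cap H^1(\Omega)^3,
\]
and denote by $\PP$ the orthogonal projection onto $H$. We often use the formula
\begin{equation}\label{e:Green}
(F,\curl\varphi)=(\curl F,\varphi)+\int_\Gamma(F\times\n)\cdot\varphi,
\end{equation}
and its consequence that $\curl F\in H$ when $F\in H^1$ and $F\times\n=0$ on $\Gamma$.

If $u\cdot\n=0$ on $\Gamma$, then $2([\mathbf S(u)\n]_{\tan}+\cA u)=(\curl u)\times\n+\cB u$, where $\cB u=2(\cA u-\nabla_u\n)$; see \cite[Appendix B]{GK}. In particular,
\begin{equation}\label{e:g}
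g=\omega\times\n+\cB U.
\end{equation}
The viscous term therefore corresponds to the form $a(u,\varphi)=(\curl u,\curl\varphi)+\int_\Gamma\cB u\cdot\varphi$. A \emph{Leray-Hopf solution} is a field $u\in C_w([0,T];H)\cap L^2(0,T;H^1_\sigma)$, with $u(0)=u_0$, that satisfies
\[
\frac d{dt}(u,\varphi)-(u\otimes u,\nabla\varphi)+\ep a(u,\varphi)=(f,\varphi)\quad\text{for all }\varphi\in H^1_\sigma,
\]
together with the energy inequality $\frac12\norm{u(t)}^2+\ep\int_0^ta(u,u)\le\frac12\norm{u_0}^2+\int_0^t(f,u)$. The Galerkin method produces such solutions, as in \cite{IS}.

\begin{theorem}\label{T:unique}
If a Leray-Hopf solution is bounded on $[0,T]\times\Omega$, then it is the only one.
\end{theorem}

\begin{proof}
This is Serrin's argument \cite{Se}. A bounded solution $u$ has $\pa_tu\in L^2(0,T;(H^1_\sigma)')$, so it satisfies the energy equality and can be paired with any other solution $u'$. For $v=u'-u$ this gives
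\[
\tfrac12\norm{v(t)}^2+\ep\int_0^ta(v,v)\le\norm u_{L^\infty}\int_0^t\norm v\norm{\nabla v}.
\]
By Lemma \ref{L:standard}, $a(v,v)\ge c\norm{\nabla v}^2-C\norm v^2$. Gronwall's inequality gives $v=0$.
\end{proof}

The linearization about $U$ is the operator defined, for $\varphi\in H^1_\sigma$, by
\[
\langle\cL w,\varphi\rangle=\langle\pa_tw,\varphi\rangle+(U\cdot\nabla w+w\cdot\nabla U,\varphi)+\ep(\curl w,\curl\varphi).
\]
We solve its adjoint with data close to a point mass. Fix a nonnegative $\eta\in C_c^\infty(B(0,1))$ with integral one. Given $t\in(0,T]$, $x_0\in\Omega$, a unit vector $e$, and $0<\ell_0<\min\{h,\dist(x_0,\Gamma)\}$, let
\[
\psi_0(x)=\ell_0^{-3}\eta\big((x-x_0)/\ell_0\big)e.
\]
Let $X(s)$ be the trajectory of $U$ with $X(t)=x_0$. For $0\le s\le t$ and a given $\gamma\in(0,1)$, put
\[
\ell=\big(\ell_0^2+\ep(t-s)\big)^{1/2},\qquad W=\big(1+|x-X(s)|/h\big)^\gamma.
\]
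Note that $h\sqrt{t-s}\le\ell\le Ch$. The following theorem is proved in Appendix \ref{A:adjoint}.

\begin{theorem}\label{T:adjoint}
Assume \eqref{e:standing}. There is a field $\phi\in L^2(0,t;H^2)\cap H^1(0,t;H)$ such that, with $\zeta=\curl\phi$,
\begin{equation}\label{e:adjoint}
D\phi=\phi_j\nabla U_j+\ep\curl\zeta+\nabla q,\qquad\zeta\times\n=0\text{ on }\Gamma,\qquad\phi(t)=\PP\psi_0.
\end{equation}
At each time $s\in[0,t]$,
\begin{equation}\label{e:key}
\int_\Omega W|\nabla\phi|+\int_\Gamma W|\phi|+\frac1h\int_\Omega We^{-d/h}|\phi|+\frac1{h^\gamma}\int_\Omega|\phi|\le\frac C\ell,
\end{equation}
and for every vector field $F$,
\begin{equation}\label{e:key2}
\ep\int_0^t|(F,\curl\zeta)|\,ds\le Ch^\gamma\norm F_{L^\infty(0,t;C^\gamma)}.
\end{equation}
The constant $C$ depends only on $\Omega$, $T$, $\gamma$, and $\norm U_{L^\infty W^{1,\infty}}$.
\end{theorem}

Unless we say otherwise, constants below are independent of $\ep$, $t$, $x_0$, $e$, and $\ell_0$.

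We pair $\phi$ with two kinds of fields. First, if $w\in L^2(0,t;H^1_\sigma)\cap H^1(0,t;(H^1_\sigma)')$ and $w(0)=0$, then \eqref{e:Green} and \eqref{e:adjoint} give
\begin{equation}\label{e:dual}
(w(t),\psi_0)=\int_0^t\langle\cL w,\phi\rangle\,ds.
\end{equation}
As $\ell_0\to0$, the left side tends to $w(t,x_0)\cdot e$ at every Lebesgue point $x_0$ of $w(t)$.

Second, let $\Theta$ be continuous on $[0,t]\times\overline\Omega$, with $\Theta(s)\in H$, $\Theta(0)=0$, and $D\Theta$ bounded away from $\Gamma$. Then
\[
D(\Theta\cdot\phi)=(D\Theta+\Theta\cdot\nabla U)\cdot\phi+\ep\Theta\cdot\curl\zeta+\Theta\cdot\nabla q.
\]
Integrate over $\{d>\delta\}$. The flux through $\{d=\delta\}$ is $O(\delta)$ because $|U\cdot\nu|\le Cd$, and $(\Theta,\nabla q)=0$. Hence
\begin{equation}\label{e:dual2}
(\Theta(t),\psi_0)=\lim_{\delta\to0}\int_0^t\!\!\int_{d>\delta}(D\Theta+\Theta\cdot\nabla U)\cdot\phi\,dx\,ds+\ep\int_0^t(\Theta,\curl\zeta)\,ds.
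\end{equation}

We construct $u^\ep$ by truncating the equation for $w=u^\ep-U$. For $K\ge1$, let $\cT$ be the nearest-point projection of $\R^3$ onto the closed ball of radius $Kh$ about the origin, and define
\begin{equation}\label{e:F}
\langle\cF(w),\varphi\rangle=(\cT w\otimes\cT w,\nabla\varphi)-\ep(\omega,\curl\varphi)-\ep\int_\Gamma\cB(U+\cT w)\cdot\varphi.
\end{equation}

\begin{theorem}\label{T:truncated}
Assume \eqref{e:standing}. The problem $\cL w=\cF(w)$, $w(0)=0$, has a solution in $L^2(0,T;H^1_\sigma)\cap H^1(0,T;(H^1_\sigma)')$, and
\begin{equation}\label{e:crude}
\norm{w(t)}_{L^\infty}\le C_0K^2\sqrt{\ep t},
\end{equation}
where $C_0$ depends only on $\Omega$, $T$, and the norms of $\cA$ and $U$ in \eqref{e:standing}. If $|w|\le Kh$ on $[0,T']\times\Omega$, then $U+w$ is the unique Leray-Hopf solution on $[0,T']$.
\end{theorem}

\begin{proof}
Since $\cT$ is bounded and $1$-Lipschitz, the trace inequality gives
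\[
\norm{\cF(w)-\cF(w')}_{(H^1_\sigma)'}\le C\norm{w-w'}^{1/2}\norm{w-w'}_{H^1}^{1/2}.
\]
For fixed $\ep$ and $K$, the energy estimate for $\cL$ therefore makes $w\mapsto\cL^{-1}\cF(w)$ a contraction in $C_tH\cap L^2_tH^1_\sigma$, on time intervals whose length does not depend on the initial value. This gives a solution on $[0,T]$. By \eqref{e:key}, $|\langle\cF(w),\phi\rangle|\le CK^2h^2/\ell$, and \eqref{e:crude} follows from \eqref{e:dual} on letting $\ell_0\to0$.

If $|w|\le Kh$, then $\cT w=w$ in $\Omega$ and on $\Gamma$. In that case $\cL w=\cF(w)$ is the difference of the weak formulations of \eqref{e:NS} and \eqref{e:Euler}, so $U+w$ is a bounded Leray-Hopf solution. Apply Theorem \ref{T:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lip}{\rm(i)}]
Take $K=1$ and $T_0=\min\{T,C_0^{-2}\}$ in Theorem \ref{T:truncated}.
\end{proof}

The last result of this section is used only in Section \ref{S:Lip}. It is the case of unit viscosity in \cite[Theorem 1.1]{OAI}; see also Lei and Ren \cite{LR}.

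\begin{theorem}[OpenAI \cite{OAI}]\label{T:blowup}
There are a force $\mathsf f\in C_c^\infty((0,\infty)\times\R^3)$ and a smooth solution $(\mathsf u,\mathsf p)$ on $[0,1)\times\R^3$ of the Navier-Stokes equations with viscosity $1$ and force $\mathsf f$, supported in a fixed compact subset of $\R^3$, such that $\mathsf u(0)=0$ and $\limsup_{t\uparrow1}\norm{\mathsf u(t)}_{L^\infty}=\infty$.
\end{theorem}

\section{Continuously differentiable flows}\label{S:C1}

\noindent In this section we prove \eqref{e:rate}, \eqref{e:r0}, and \eqref{e:r1}. Let $\mu$ be a concave, nondecreasing modulus of continuity, with $\mu(r)\ge r$, for $\cA$ and for $\nabla U(t,\cdot)$, $0\le t\le T$. Under the hypotheses of \eqref{e:r1} we take $\mu(r)=C(r^\gamma+r)$; otherwise we fix $\gamma=1/2$. Set
\[
\mu_h=\sup_{0\le r\le\diam\Omega}\mu(r)(1+r/h)^{-\gamma}.
\]
Then $h\le C\mu_h$. Treating small $r$ separately shows that $\mu_h\to0$ as $h\to0$. In the H\"older case, $\mu_h\le Ch^\gamma$.

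\subsection{The corrector}
Define
\[
\beta=\frac{U\cdot\nu}d,\qquad\lambda(\xi)=\nu\cdot(\xi\cdot\nabla U)-\xi\cdot(U\cdot\nabla\nu),\qquad\Lambda\xi=-\xi\cdot\nabla U+\lambda(\xi)\nu.
\]
Near $\Gamma$, $\beta(t,x)$ is the average of $\nu\cdot(\nu\cdot\nabla U)$ over the segment from $\pi(x)$ to $x$. Thus $\beta$ is bounded, has modulus of continuity $C\mu$, and equals $\n\cdot\mathbf S(U)\n$ on $\Gamma$. Since $Dd=\beta d$, the value of $d$ changes by at most a fixed factor along a trajectory.

It is convenient to define $V$ for all $x\in\overline\Omega$. Extend $g$ as $\chi(x)g(t,\pi(x))$, where the cutoff $\chi$ equals $1$ near $\Gamma$. We take its support so thin that every trajectory meeting it remains in a tubular neighborhood of $\Gamma$ in which $d=\dist(\cdot,\Gamma)$. Given $(t,x)$, let $Y$ be the trajectory with $Y(t)=x$. Evaluating $\beta$ and $\Lambda$ along $Y$, solve
\[
\pa_tJ=\beta J,\qquad\pa_t\sigma=1+2\beta\sigma,\qquad\pa_tM=\Lambda M
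\]
for $J(t,s)$, $\sigma(t,s)$, $M(t,s)$, with $J=1$, $\sigma=0$, $M=I$ at $t=s$. Then set
\begin{equation}\label{e:V}
V(t,x,z)=-\int_0^tJ(t,s)\,\mathcal G(\sigma(t,s),z)\,M(t,s)\,g(s,Y(s))\,ds,\quad
\mathcal G(\sigma,z)=\frac{e^{-z^2/(4\sigma)}}{\sqrt{\pi\sigma}}.
\end{equation}
Where $|\nu|=1$, solutions of $\dot\xi=\Lambda\xi$ keep $\xi\cdot\nu$ constant. Hence $V\cdot\nu=0$, and $|\nu|=1$ on the support of $V$.

A function of $(t,x,z)$ is regarded as a function of $(t,x)$ by setting $z=d(x)/h$. With this convention, $D$ acts on it as
\[
\widetilde D=\pa_t+U\cdot\nabla_x+\beta z\pa_z.
\]
We have $\pa_\sigma\mathcal G=\pa_z^2\mathcal G$ and $2\sigma\pa_\sigma\mathcal G=-\mathcal G-z\pa_z\mathcal G$. Also, $-\pa_z\mathcal G(\sigma,z)\,d\sigma$ is a probability measure on $(0,\infty)$ that concentrates at $\sigma=0$ as $z\to0$. Therefore
\begin{equation}\label{e:Veq}
\widetilde DV=\pa_z^2V+\Lambda V\quad(z>0),\qquad\lim_{z\to0}\pa_zV=g\quad(t>0).
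\end{equation}
On $\Gamma$ this is \eqref{e:profile}.

The field $\theta^\ep$ need not be differentiable in the tangential directions, so we do not insert it in the equations. Given the point $(t,x_0)$ of Theorem \ref{T:adjoint}, let $Y(s)\in\Gamma$ now denote the trajectory with $Y(t)=\pi(x_0)$, and put
\[
\nu_0(s)=\nu(Y(s)),\qquad V_0(s,z)=V(s,Y(s),z),\qquad E(s,x)\xi=\nu(x)\times(\xi\times\nu_0(s)).
\]
Our corrector is
\begin{equation}\label{e:frozen}
\Theta=hv,\qquad v(s,x,z)=E(s,x)V_0(s,z).
\end{equation}
It is the cross product of $\nabla d$ with a function of $(s,d)$. Hence $\dv\Theta=0$ and $\Theta\cdot\nu=0$.

\subsection{Bounds on the corrector}

\begin{lemma}\label{L:V}
The profile $V$ is continuous, $\sup|V|$ is bounded in terms of $\Omega$, $T$, and the norms of $\cA$ and $U$ in \eqref{e:standing}, and
\begin{gather*}
|V|+|\pa_zV|+z|\pa_z^2V|\le Ce^{-2z},\\
|V(t,x,z)-V(t,x',z)|\le C\mu(|x-x'|)e^{-2z}.
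\end{gather*}
Under the hypotheses of \eqref{e:r2}, $\norm{V(t,\cdot,z)}_{C^{1,\gamma}}+\norm{\pa_zV(t,\cdot,z)}_{C^{1,\gamma}}\le Ce^{-2z}$.
\end{lemma}

\begin{proof}
The flow of $U$ is Lipschitz. By Gronwall's inequality, the functions $J$, $M$, $\log(\sigma/(t-s))$, and $g(s,Y(s))$ are bounded, continuous, and have modulus $C\mu$ in $x$. Under the hypotheses of \eqref{e:r2}, the flow and the coefficients $\beta$, $\Lambda$, $g$ are bounded in $C^{1,\gamma}$, and hence so are these four functions. For $0\le j\le2$,
\begin{gather*}
|(\sigma\pa_\sigma)^j\mathcal G|\le C\sigma^{-1/2}e^{-z^2/(8\sigma)},\\
|(\sigma\pa_\sigma)^j\pa_z\mathcal G|+z|\pa_z^2\mathcal G|\le Cz\sigma^{-3/2}e^{-z^2/(8\sigma)}.
\end{gather*}
Since $\sigma$ is comparable to $t-s$, both right sides have integral in $s$ at most $Ce^{-cz^2}$. The lemma follows from \eqref{e:V}.
\end{proof}

The next lemma computes the action of a boundary layer on $\phi$. It will be used again in Section \ref{S:C2}.

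\begin{lemma}\label{L:layer}
Let the vector $v(s,x,z)$ and the scalar $c(s,x,z)$ satisfy $v\cdot\nu=0$ and
\[
|v|+|\nabla_xv|+|\pa_zv|+|\nabla_x\pa_zv|+z|\pa_z^2v|+|c|+|\nabla_xc|\le Ce^{-2z}.
\]
Suppose that $\pa_zv\to v'(s,x)$ as $z\to0$. Then
\begin{gather}
h\lim_{\delta\to0}\int_{d>\delta}(\pa_z^2v+c\nu)\cdot\phi+\ep(hv,\curl\zeta)=-\ep\int_\Gamma v'\cdot\phi+O(h^3/\ell),\label{e:layer1}\\
(hv\otimes hv,\nabla\phi)=O(h^3/\ell).\label{e:layer2}
\end{gather}
The limit in $\delta$ commutes with integration in $s$.
\end{lemma}

\begin{proof}
By \eqref{e:key}, a field of size $O(h^2e^{-z})$ pairs with $\phi$ to give $O(h^3/\ell)$. Since
\[
hc\nu=-\nabla\Big(h^2\int_{d/h}^\infty c\,dz\Big)+O(h^2e^{-z})
\]
and $\phi\in H$, the term containing $c$ is $O(h^3/\ell)$. Next, $\zeta\times\n=0$ and $\curl(hv)=\nu\times\pa_zv+O(h)$, so
\[
\ep(hv,\curl\zeta)=\ep(\nu\times\pa_zv,\curl\phi)+O(h^3/\ell).
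\]
Apply \eqref{e:Green} on $\{d>\delta\}$. Because $v\cdot\nu=0$ and $\big||\nu|^2-1\big|\le Chz$,
\[
\ep\curl(\nu\times\pa_zv)=-h|\nu|^2\pa_z^2v+O(h^2e^{-z})=-h\pa_z^2v+O(h^2e^{-z}).
\]
The outer normal of $\{d>\delta\}$ is $-\nu$, so the boundary term is $-\ep\int_{d=\delta}\pa_zv\cdot\phi$. It is bounded by $C\ep\norm\phi_{W^{1,1}}$ and tends to $-\ep\int_\Gamma v'\cdot\phi$. This proves \eqref{e:layer1}, and dominated convergence gives the last assertion.

Finally, $v\cdot\nu=0$ implies $\dv(v\otimes v)=\dv_x(v\otimes v)=O(e^{-z})$. An integration by parts, in which the boundary term vanishes, gives \eqref{e:layer2}.
\end{proof}

\subsection{Error analysis}
Let $w$ be given by Theorem \ref{T:truncated} with $K=1+\sup|V|$, and set
\[
y(s)=h^{-1}\norm{w(s)-\theta^\ep(s)}_{L^\infty}.
\]
This is a bounded function of $s$ by \eqref{e:crude}. Since $\cT\theta^\ep=\theta^\ep$,
\begin{equation}\label{e:quadratic}
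|\cT w\otimes\cT w-\theta^\ep\otimes\theta^\ep|\le2Kh^2y.
\end{equation}

For every $x\in\overline\Omega$ we have
\[
|X(s)-Y(s)|\le Cd(x_0)\le Cd(X(s))\le C\big(d(x)+|x-X(s)|\big).
\]
Hence, by the definition of $\mu_h$,
\begin{equation}\label{e:mu}
\mu(|x-X(s)|)\le\mu_hW,\qquad\mu(|x-Y(s)|)\le C\mu_hW(1+z).
\end{equation}
At $x=Y(s)$, the matrix $E$ is the tangential projection $P_0=I-\nu_0\otimes\nu_0$. Also $|\pi(x)-Y(s)|\le2|x-Y(s)|$. So Lemma \ref{L:V} and \eqref{e:mu} give
\begin{equation}\label{e:compare}
|\Theta-\theta^\ep|\le Ch\mu_hW\ \text{ in }\Omega,\qquad|E\,g(s,Y(s))-g|\le C\mu_hW\ \text{ on }\Gamma.
\end{equation}

We first pair $\phi$ with the corrector. By \eqref{e:Veq} and \eqref{e:frozen},
\[
h^{-1}(D\Theta+\Theta\cdot\nabla U)=\pa_z^2v+\big(\beta(s,x)-\beta(s,Y)\big)zE\pa_zV_0+N(s,x)V_0,
\]
where
\[
N\xi=E\Lambda(s,Y)\xi+(DE)\xi+(E\xi)\cdot\nabla U.
\]
The matrix $N$ has modulus $C\mu$ in $x$. At $x=Y(s)$ we have $DE=\dot P_0$, and therefore
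\[
NV_0=-P_0(V_0\cdot\nabla U)-(\dot\nu_0\cdot V_0)\nu_0+V_0\cdot\nabla U=c\,\nu_0,
\]
where $c(s,z)$ is $\lambda(V_0)$ evaluated at $Y(s)$. Using \eqref{e:mu}, we conclude that
\[
D\Theta+\Theta\cdot\nabla U=h(\pa_z^2v+c\nu)+O(h\mu_hWe^{-z}).
\]
Insert this in \eqref{e:dual2} and apply \eqref{e:layer1} with $v'=E\,g(s,Y(s))$. By \eqref{e:compare} and \eqref{e:key},
\begin{equation}\label{e:pairTheta}
(\Theta(t),\psi_0)=\int_0^t\Big(-\ep\int_\Gamma g\cdot\phi+O(h^2\mu_h/\ell)\Big)ds.
\end{equation}

We next pair $\phi$ with $w$, treating the terms of \eqref{e:F} in turn. By \eqref{e:quadratic}, \eqref{e:compare}, \eqref{e:layer2}, and \eqref{e:key},
\[
(\cT w\otimes\cT w,\nabla\phi)=(\Theta\otimes\Theta,\nabla\phi)+O\big(h^2(y+\mu_h)/\ell\big)=O\big(h^2(y+\mu_h)/\ell\big).
\]
Let $\bar\omega=\omega(s,X(s))$, so that $|\omega-\bar\omega|\le C\mu_hW$. By \eqref{e:Green} and \eqref{e:key},
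\[
(\omega,\zeta)=(\omega-\bar\omega,\zeta)+\int_\Gamma(\bar\omega\times\n)\cdot\phi=\int_\Gamma(\omega\times\n)\cdot\phi+O(\mu_h/\ell).
\]
Finally, $\ep\int_\Gamma\cB(\cT w)\cdot\phi=O(h^3/\ell)$. In view of \eqref{e:g}, formula \eqref{e:dual} becomes
\begin{equation}\label{e:pairw}
(w(t),\psi_0)=\int_0^t\Big(-\ep\int_\Gamma g\cdot\phi+O\big(h^2(y+\mu_h)/\ell\big)\Big)ds.
\end{equation}

\subsection{Proof of convergence}
Subtract \eqref{e:pairTheta} from \eqref{e:pairw} and let $\ell_0\to0$. Since $W(t,x_0)=1$, \eqref{e:compare} allows us to replace $\Theta(t,x_0)$ by $\theta^\ep(t,x_0)$ at a cost of $Ch\mu_h$. Taking the supremum over $e$ and over Lebesgue points $x_0$, we obtain
\[
y(t)\le C\mu_h+C\int_0^t\frac{y(s)}{\sqrt{t-s}}\,ds.
\]
By Lemma \ref{L:Gronwall}, $y\le C\mu_h$ on $[0,T]$. For small $\ep$ this gives $y\le1$, and hence $|w|\le Kh$. By Theorem \ref{T:truncated}, $u^\ep=U+w$ is the unique Leray-Hopf solution on $[0,T]$. Now \eqref{e:rate} is \eqref{e:crude}, while \eqref{e:r0} and \eqref{e:r1} follow from $|r^\ep|\le Ch\mu_h$. \qed

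\section{Smoother flows}\label{S:C2}

\noindent We now prove \eqref{e:r2}. At order $\ep$ the boundary layer drives a flow throughout $\Omega$, so we replace the frozen corrector by a global one.

\subsection{The corrector}
Let
\[
Q=\int_0^zV(t,x,z')\,dz',\qquad\Psi=Q\times\nu,\qquad\Xi=\curl_x\Psi.
\]
Then $\curl(h^2\Psi)=hV+h^2\Xi$. This field lies in $H$, because $\Psi=0$ at $z=0$.

Let $\mathcal C$ be the class of functions $G(t,x,z)$ for which there is a $G_\infty\in L^\infty(0,T;C^\gamma)$ with $\norm{G(t,\cdot,z)-G_\infty(t)}_{C^\gamma}\le Ce^{-z}$. Integrating \eqref{e:Veq} in $z$ gives
\[
\widetilde DQ=\pa_zV-g+(\Lambda+\beta)Q.
\]
By Lemma \ref{L:V}, the functions $\nabla_x\Psi$, $z\pa_z\Psi$, and $\nabla_x\widetilde D\Psi$ therefore belong to $\mathcal C$. Since
\[
\widetilde D\Xi=\curl_x\widetilde D\Psi-\nabla U_j\times\pa_{x_j}\Psi-\nabla\beta\times z\pa_z\Psi,
\]
the function $G:=\widetilde D\Xi+\Xi\cdot\nabla U$ belongs to $\mathcal C$ as well.

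Put $F=\Delta U-G_\infty\in L^\infty(0,T;C^\gamma)$. There is a $u^1\in L^\infty(0,T;C^\gamma\cap H)$ with
\begin{equation}\label{e:u1}
Du^1+u^1\cdot\nabla U=F+\nabla p^1,\qquad u^1(0)=0,
\end{equation}
and $\nabla p^1$ bounded. Indeed, it suffices to solve
\[
Du^1-u^1\cdot\nabla U=\PP(F-2u^1\cdot\nabla U).
\]
The solution operator of the left side is the push-forward of vector fields by the flow of $U$, which is bounded on $C^\gamma\cap H$. Since $\PP$ is bounded on $C^\gamma$, Duhamel's formula and Picard iteration give $u^1$. The corrector is
\[
\Theta=hV+h^2(\Xi+u^1).
\]
It satisfies the conditions for \eqref{e:dual2}. By Lemma \ref{L:V}, $|V(t,x,z)-V(t,\pi(x),z)|\le Cd\,e^{-2z}$, and so
\begin{equation}\label{e:compare2}
|\Theta-\theta^\ep|+|hV-\theta^\ep|\le Ch^2.
\end{equation}

\subsection{Error analysis}
By \eqref{e:Veq} and \eqref{e:u1},
\[
D\Theta+\Theta\cdot\nabla U=h\big(\pa_z^2V+\lambda(V)\nu\big)+\ep(\Delta U+\nabla p^1)+O(h^2e^{-z}).
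\]
Lemma \ref{L:layer} applies with $v=V$, $c=\lambda(V)$, and $v'=g$. The function $\Xi$ is bounded, $C^\gamma$ in $x$, and Lipschitz in $z$. After setting $z=d/h$, the field $\Xi+u^1$ thus has $C^\gamma$ norm at most $Ch^{-\gamma}$, and \eqref{e:key2} gives
\[
\ep\int_0^t\big|\big(h^2(\Xi+u^1),\curl\zeta\big)\big|\,ds\le Ch^2.
\]
Hence \eqref{e:dual2} becomes
\[
(\Theta(t),\psi_0)=\ep\int_0^t\Big((\Delta U,\phi)-\int_\Gamma g\cdot\phi\Big)ds+O(h^2).
\]
Let $w$ and $y$ be as in Section \ref{S:C1}. By \eqref{e:Green} and \eqref{e:g},
\[
-(\omega,\zeta)-\int_\Gamma\cB U\cdot\phi=(\Delta U,\phi)-\int_\Gamma g\cdot\phi.
\]
By \eqref{e:quadratic}, \eqref{e:compare2}, \eqref{e:layer2}, and \eqref{e:key}, the two terms of $\langle\cF(w),\phi\rangle$ that contain $\cT w$ are $O(h^2(y+h)/\ell)$. It follows from \eqref{e:dual} that
\[
|(w(t)-\Theta(t),\psi_0)|\le Ch^2+Ch\int_0^t\frac{y(s)}{\sqrt{t-s}}\,ds.
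\]

\subsection{Proof of convergence}
Let $\ell_0\to0$ and use \eqref{e:compare2} to find $y(t)\le Ch+C\int_0^ty(s)(t-s)^{-1/2}\,ds$. Lemma \ref{L:Gronwall} gives $y\le Ch$, which is \eqref{e:r2}. \qed

\begin{remark}\label{R:sharp}
Neither \eqref{e:r1} nor \eqref{e:r2} can be improved, even in the interior. For divergence-free $\varphi\in C_c^\infty(\Omega)$, the difference $w=u^\ep-U$ satisfies
\begin{equation}\label{e:interior}
\frac d{dt}(w,\varphi)-(U\otimes w+w\otimes U+w\otimes w,\nabla\varphi)-\ep(w,\Delta\varphi)=\ep(U,\Delta\varphi).
\end{equation}
If $w=o(\ep)$ uniformly on an open subset of $(0,T)\times\Omega$, then dividing by $\ep$ shows that $\Delta\omega=0$ there.

For \eqref{e:r1}, suppose that $0\in\Omega$. Let $U\in C_c^{1,\gamma}(\Omega)$ be steady, divergence-free, and equal to $|x_2|^{1+\gamma}e_1$ near $0$, and let $f=U\cdot\nabla U$. Then $\theta^\ep=0$. Choose a divergence-free $\varphi\in C_c^\infty(\R^3)$ with $\int|x_2|^{1+\gamma}\Delta\varphi_1\ne0$, use $h^{-3}\varphi(x/h)$ in \eqref{e:interior}, and integrate over $[0,T]$. The right side is a fixed nonzero multiple of $h^{1+\gamma}$. Since $|U|+|w|\le Ch$ on the support of the test function, the left side is $O(\norm w_{L^\infty})$. Hence $\norm w_{L^\infty}\ge c\,\ep^{(1+\gamma)/2}$.
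\end{remark}

\section{Lipschitz flows}\label{S:Lip}

\noindent In this section we prove Theorem \ref{T:Lip}(ii). The rescaling $u\mapsto hu(t,x/h)$ preserves the Euler equations and the Lipschitz constant, and it turns viscosity $1$ into viscosity $h^2$. We therefore first look for a force under which the Navier-Stokes flow blows up while the Euler flow does not.

\begin{lemma}\label{L:torus}
For large $P$, there are smooth fields $\mathsf U$ on $[0,2]\times\mathbb T$ and $\mathsf v$ on $[0,2)\times\mathbb T$, where $\mathbb T=\R^3/(2\pi P\mathbb Z)^3$, with the following properties. Both have mean zero and vanish at $t=0$. They solve, respectively, the Euler equations and the Navier-Stokes equations with viscosity $1$, with the same smooth force. The field $\mathsf v$ is unbounded.
\end{lemma}

\begin{proof}
Let $\mathsf b=P\cos(x_2/P)e_1$. This is a steady Euler flow, $\Delta\mathsf b=-P^{-2}\mathsf b$, and all derivatives of $\mathsf b$ of positive order are bounded by $1$ when $P\ge1$. Choose $\alpha\in C_c^\infty(0,1)$ with $\int\alpha=P^2$. On $[0,1]$, use the force $(\alpha'+P^{-2}\alpha)\mathsf b$, for which
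\[
\mathsf v=\alpha(t)\mathsf b,\qquad\mathsf U=\Big(\alpha(t)+P^{-2}\int_0^t\alpha\Big)\mathsf b.
\]
Near $t=1$ we have $\mathsf v=0$ and $\mathsf U=\mathsf b$.

For the second unit of time, restart the clock at $0$ and use the periodization of the force $\mathsf f$ of Theorem \ref{T:blowup}. Let $\mathsf v$ be the periodization of $\mathsf u$. Since $\mathsf u$ and $\mathsf p$ have compact support, $\mathsf v$ solves the equations for large $P$, and $\mathsf v$ and $\mathsf f$ have mean zero. It remains to show that the Euler flow starting from $\mathsf b$ stays smooth on $[0,1]$. The reason is that its particles cross the support of $\mathsf f$ quickly. Let
\[
Z(t,x)=\int_0^t\mathsf f\big(s,x-(t-s)\mathsf b(x)\big)\,ds,\qquad\text{so that}\quad\pa_tZ+\mathsf b\cdot\nabla Z=\mathsf f.
\]
The field $Z$ is supported in a set $\{|x_2|,|x_3|\le C\}$, of volume $O(P)$. On this set $P/2\le|\mathsf b|\le P$, so the integrand vanishes outside a set of times of measure $O(1/P)$. Hence $|\nabla^kZ|\le C_k/P$ and $\norm Z_{H^4}\le CP^{-1/2}$.

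Write $Z=\PP Z+\nabla p$. Since $\PP(\mathsf b\cdot\nabla\nabla p)=-\PP(\pa_jp\,\nabla\mathsf b_j)$, the field $\mathsf b+\PP Z$ solves the forced Euler equations up to the error
\[
\PP\big(\pa_jp\,\nabla\mathsf b_j+\PP Z\cdot\nabla\mathsf b+\PP Z\cdot\nabla\PP Z\big),
\]
which is $O(P^{-1/2})$ in $H^3$. The usual $H^3$ estimate for $\mathsf r=\mathsf U-\mathsf b-\PP Z$ involves $\mathsf b$ only through its derivatives. It gives
\[
\frac d{dt}\norm{\mathsf r}_{H^3}\le C\big(\norm{\mathsf r}_{H^3}+\norm{\mathsf r}_{H^3}^2+P^{-1/2}\big),\qquad\mathsf r(0)=0,
\]
with $C$ independent of $P$. For large $P$, $\norm{\mathsf r}_{H^3}\le1$ on $[0,1]$, and so $\mathsf U$ remains smooth there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lip}{\rm(ii)}]
Write $\mathsf U=\curl\mathsf A$ and $\mathsf w:=\mathsf v-\mathsf U=\curl\mathsf a$, with $\mathsf A$ and $\mathsf a$ smooth, periodic, and zero at $t=0$. Choose disjoint balls $B(x_j,3R_j)$, with $R_j\le1$, that lie in a compact subset of $\Omega$ and converge to a point. Let $h_j=R_j^4$ and $\ep_j=h_j^2$. Let $\chi_j\in C_c^\infty(B(x_j,3R_j))$ be a standard cutoff equal to $1$ on $B(x_j,2R_j)$, and define
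\[
U=\sum_j\curl\Big(\chi_jh_j^2\,\mathsf A\Big(t,\frac{x-x_j}{h_j}\Big)\Big),\qquad f=\pa_tU+U\cdot\nabla U.
\]
The spatial derivatives of order $k$ of the $j$th term, and of its time derivatives, are $O(h_j^{1-k})$. So $u^0=U$ and $f$ have the stated regularity, and they satisfy \eqref{e:Euler} with $p^0=0$.

Suppose that the conclusion fails. Then there is a $K\ge1$ such that $w=u^{\ep_j}-U$ satisfies $|w|\le Kh_j$, and hence $\cL w=\cF(w)$, for infinitely many $j$. Take such a $j$, and write $h=h_j$ and $R=R_j$. Fix $T'<2$; constants may now depend on $T'$ and $K$, but not on $j$. Let $\chi\in C_c^\infty(B(x_j,2R))$ be a standard cutoff equal to $1$ on $B(x_j,R)$, and on $[0,T']$ set
\[
w^h=h\,\mathsf w\Big(t,\frac{x-x_j}h\Big),\qquad w'=\curl\Big(\chi h^2\mathsf a\Big(t,\frac{x-x_j}h\Big)\Big).
\]
On $B(x_j,2R)$, the field $U$ is the rescaling of $\mathsf U$. Subtracting the two equations of Lemma \ref{L:torus} therefore gives, on this ball,
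\[
Dw^h+w^h\cdot\nabla U-\ep\Delta w^h+\nabla p^h=-\dv(w^h\otimes w^h)-\ep\curl\omega,
\]
with $p^h=O(h^2)$. Here $U=O(h)$, so every term of $\cL w'$ in which a derivative falls on $\chi$ is $O(h^2/R)$. Thus
\[
\langle\cL w',\varphi\rangle=(\chi w^h\otimes w^h,\nabla\varphi)-\ep(\chi\omega,\curl\varphi)+(\mathcal E,\varphi),\qquad|\mathcal E|\le Ch^2/R.
\]
By \eqref{e:dual}, $(w(t)-w'(t),\psi_0)$ is the integral over $[0,t]$ of
\begin{equation}\label{e:difference}
(w\otimes w-\chi w^h\otimes w^h,\nabla\phi)-\ep\big((1-\chi)\omega,\zeta\big)-\ep\int_\Gamma\cB w\cdot\phi-(\mathcal E,\phi).
\end{equation}

Take $\gamma=1/2$ in Theorem \ref{T:adjoint}, and put
\[
m(x)=\big(1+|x-x_j|/h\big)^{1/2},\qquad y(s)=h^{-1}\norm{(w-w')(s)/m}_{L^\infty}.
\]
Since $|U|\le C(h+|x-x_j|)$, we have $|X(s)-x_j|\le C(h+|x_0-x_j|)$, and hence $m\le Cm(x_0)W$. Inside $B(x_j,R)$ we have $w'=w^h$ and $\chi=1$. Outside it, and in particular on $\Gamma$, we have $1\le Rm$. Therefore
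\[
|w\otimes w-\chi w^h\otimes w^h|+\ep|(1-\chi)\omega|\le Ch^2(y+R)\,m(x_0)W.
\]
The last term in \eqref{e:key} gives $|(\mathcal E,\phi)|\le Ch^{5/2}/(R\ell)=Ch^2R/\ell$. Altogether, \eqref{e:key} bounds \eqref{e:difference} by $Ch^2(y+R)m(x_0)/\ell$. Letting $\ell_0\to0$, we get
\[
y(t)\le CR+C\int_0^t\frac{y(s)}{\sqrt{t-s}}\,ds,
\]
so $y\le CR$ on $[0,T']$ by Lemma \ref{L:Gronwall}.

For large $j$, the period cell of $w^h$ centered at $x_j$ lies in $B(x_j,R)$, and $m\le C$ on it. Hence $|\mathsf w|\le K+CR_j$ on $[0,T']\times\mathbb T$. Letting $j\to\infty$ and then $T'\to2$ gives $|\mathsf w|\le K$ on $[0,2)\times\mathbb T$. This contradicts Lemma \ref{L:torus}.
\end{proof}

\appendix

\section{A weighted estimate for the adjoint problem}\label{A:adjoint}

\noindent We prove Theorem \ref{T:adjoint}. Reverse time by setting $\tau=t-s$ and $b(\tau)=-U(t-\tau)$, and write $D_b=\pa_\tau+b\cdot\nabla$. Then $\ell^2=\ell_0^2+\ep\tau$. Let
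\[
\vr=\big(\ell^2+|x-X|^2\big)^{1/2}.
\]
Since $X$ is a trajectory of the Lipschitz field $b$,
\begin{equation}\label{e:rho}
\ell\le\vr\le C,\qquad|\nabla\vr|\le1,\qquad|D_b\vr|\le C\vr+\ep/\vr.
\end{equation}
We will show that
\begin{equation}\label{e:weighted}
\norm{\vr^k\phi}+\norm{\vr^{k+1}\nabla\phi}\le C_k\,\ell^{k-3/2},\qquad\tfrac12<k<\tfrac32.
\end{equation}
To do so we fix $\tau_1\in(0,t]$, put $L=\ell(\tau_1)$, and work on $[0,\tau_1]$. There $\ell^2\ge L^2\tau/\tau_1$, so
\begin{equation}\label{e:timeint}
\ep\tau_1\le L^2,\qquad\int_0^{\tau_1}\ell^{-p}\,d\tau\le C_pL^{-p}\quad(0\le p<2).
\end{equation}

\smallskip\noindent\textbf{Step 1: Removing the pressure.}
The $L^1$ norm of $\PP\psi_0$ is unbounded as $\ell_0\to0$. We therefore work with a field that is not divergence-free, in the spirit of Oseledets' formulation \cite{Os} of the Navier-Stokes equations. Let $\psi$ solve
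\begin{equation}\label{e:psi}
\begin{gathered}
D_b\psi-\ep\Delta\psi=\mathcal K\psi:=(2\PP\psi-\psi)_j\nabla b_j,\qquad\psi(0)=\psi_0,\\
\psi\cdot\n=0,\qquad(\curl\psi)\times\n=0\quad\text{on }\Gamma.
\end{gathered}
\end{equation}
This is a lower-order perturbation of the heat equation for the Hodge Laplacian of Lemma \ref{L:standard}, so it has a solution in $L^2(0,t;H^2)\cap H^1(0,t;L^2)$. Put $\phi=\PP\psi=\psi-\nabla p$, so that $\zeta=\curl\phi=\curl\psi$. Since $b\cdot\nabla\nabla p+\pa_jp\,\nabla b_j=\nabla(b\cdot\nabla p)$, we find that
\begin{equation}\label{e:phi}
D_b\phi-\phi_j\nabla b_j+\ep\curl\zeta\quad\text{is a gradient}.
\end{equation}
In the original time variable this is \eqref{e:adjoint}.

The boundary conditions in \eqref{e:psi} imply $\psi\cdot\pa_{\n}\psi=-\psi\cdot\nabla_\psi\n$. Hence $|\psi\cdot\pa_{\n}\psi|\le c_\Gamma|\psi|^2$ on $\Gamma$, where $c_\Gamma$ bounds the curvatures. Consider any solution of $D_b\psi-\ep\Delta\psi=F$ with these boundary conditions, and any positive Lipschitz weight $\rho$. Testing with $\rho^2\psi$ and applying the trace inequality to $\rho\psi$ gives
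\begin{equation}\label{e:energy}
\frac d{d\tau}\norm{\rho\psi}^2+\ep\norm{\rho\nabla\psi}^2\le C\int_\Omega\big(\rho|D_b\rho|+\ep|\nabla\rho|^2+\rho^2\big)|\psi|^2+2\norm{\rho F}\norm{\rho\psi}.
\end{equation}

\smallskip\noindent\textbf{Step 2: The free evolution.}
Let $\psi^1$ solve \eqref{e:psi} with $\mathcal K$ replaced by $0$. We follow Nash's method \cite{Na}. The function $N_\delta=(|\psi^1|^2+\delta^2)^{1/2}$ satisfies $D_bN_\delta\le\ep\Delta N_\delta$ in $\Omega$ and $\pa_{\n}N_\delta\le c_\Gamma N_\delta$ on $\Gamma$. The weight $m=e^{-c_\Gamma d}$ satisfies $\pa_{\n}m=c_\Gamma m$. Hence
\[
\frac d{d\tau}\int_\Omega mN_\delta\le\int_\Omega(b\cdot\nabla m+\ep\Delta m)N_\delta\le C\int_\Omega mN_\delta.
\]
Letting $\delta\to0$ gives $\norm{\psi^1}_{L^1}\le C$.

Now use Nash's inequality, $\norm\psi^{10/3}\le C\norm\psi_{H^1}^2\norm\psi_{L^1}^{4/3}$, in \eqref{e:energy} with $\rho=1$. The function $S=\norm{\psi^1}^2$ satisfies $S'\le-c\ep S^{5/3}+CS$ and $S(0)\le C\ell_0^{-3}$. Thus $S^{-2/3}\ge c\ell^2$; that is, $\norm{\psi^1}\le C\ell^{-3/2}$.

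Next take $\rho=\vr^2$ in \eqref{e:energy}. By \eqref{e:rho} and the inequality $\norm{\vr\psi^1}^2\le\norm{\psi^1}\norm{\vr^2\psi^1}$,
\[
\frac d{d\tau}\norm{\vr^2\psi^1}\le C\norm{\vr^2\psi^1}+C\ep\ell^{-3/2}.
\]
The initial value is at most $C\ell_0^{1/2}$, and $\int_0^\tau\ep\ell^{-3/2}\le4\ell^{1/2}$. So $\norm{\vr^2\psi^1}\le C\ell^{1/2}$, and H\"older's inequality gives
\begin{equation}\label{e:free}
\norm{\vr^k\psi^1}\le C\ell^{k-3/2},\qquad0\le k\le2.
\end{equation}

\smallskip\noindent\textbf{Step 3: The velocity.}
Let $0\le k<3/2$ and $\rho=(L^2+|x-X|^2)^{k/2}$. Then $|D_b\rho|\le C\rho$ and $|\nabla\rho|\le C\rho/L$. By Lemma \ref{L:Leray}, $\norm{\rho\mathcal K\psi}\le C\norm{\rho\psi}$, and by \eqref{e:free}, $\norm{\rho\psi^1}\le CL^k\ell^{-3/2}$. Applying \eqref{e:energy} to $\psi^2=\psi-\psi^1$, which vanishes at $\tau=0$, we get
\[
\frac d{d\tau}\norm{\rho\psi^2}\le C(1+\ep/L^2)\norm{\rho\psi^2}+CL^k\ell^{-3/2}.
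\]
By \eqref{e:timeint}, $\norm{\rho\psi^2}\le CL^{k-3/2}$ at time $\tau_1$, when $\rho=\vr^k$. Since $\tau_1$ is arbitrary, \eqref{e:free} and Lemma \ref{L:Leray} give
\begin{equation}\label{e:velocity}
\norm{\vr^k\phi}\le C\ell^{k-3/2},\qquad0\le k<\tfrac32.
\end{equation}

\smallskip\noindent\textbf{Step 4: The vorticity.}
Let $1/2<k<3/2$, and now take
\[
\rho=\vr^3(L^2+\vr^2)^{(k-2)/2}.
\]
This weight is small near $X$ at early times, where $\zeta$ is large. It satisfies
\[
\rho\le\min\{\vr^{k+1},L^{k-2}\vr^3\},\qquad|\nabla\rho|\le C\rho/\vr,\qquad|D_b\rho|\le C\rho(1+\ep/\vr^2),
\]
and $\rho\ge c\vr^{k+1}$ at all times when $\ell\ge L/2$.

In \eqref{e:phi} we may replace $-\phi_j\nabla b_j$ by $b_j\nabla\phi_j$, since the two differ by a gradient. The field $b\cdot\nabla\phi+b_j\nabla\phi_j$ lies in $H^1$ for almost every $\tau$, and
\[
\curl(b\cdot\nabla\phi+b_j\nabla\phi_j)=b\cdot\nabla\zeta+\nabla b_j\times(\pa_j\phi+\nabla\phi_j).
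\]
Only first derivatives of $b$ appear. Test \eqref{e:phi} with $\curl(\rho^2\zeta)$, which lies in $H$. There are no boundary terms, because $\zeta\times\n=0$, and we obtain
\begin{equation}\label{e:vort}
\frac d{d\tau}\norm{\rho\zeta}^2+\ep\norm{\rho\curl\zeta}^2\le C\norm{\rho\nabla\phi}^2+C\ep\norm{\rho\vr^{-1}\zeta}^2.
\end{equation}
Friedrichs' inequality, applied to $\rho\phi$, gives
\begin{equation}\label{e:divcurl}
\norm{\rho\nabla\phi}\le C\big(\norm{\rho\zeta}+\norm{\rho\vr^{-1}\phi}\big).
\end{equation}
By \eqref{e:Green},
\[
\norm{\rho\vr^{-1}\zeta}^2=\big(\phi,\curl(\rho^2\vr^{-2}\zeta)\big)\le\norm{\rho\vr^{-2}\phi}\big(\norm{\rho\curl\zeta}+C\norm{\rho\vr^{-1}\zeta}\big).
\]
So the last term in \eqref{e:vort} is at most $\frac\ep2\norm{\rho\curl\zeta}^2+C\ep\norm{\rho\vr^{-2}\phi}^2$. From \eqref{e:velocity}, with exponents $k$ and $1$,
\[
\norm{\rho\vr^{-1}\phi}^2\le C\ell^{2k-3},\qquad\norm{\rho\vr^{-2}\phi}^2\le L^{2k-4}\norm{\vr\phi}^2\le CL^{2k-4}\ell^{-1}.
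\]
Therefore
\[
\frac d{d\tau}\norm{\rho\zeta}^2+\frac\ep2\norm{\rho\curl\zeta}^2\le C\norm{\rho\zeta}^2+C\ell^{2k-3}+C\ep L^{2k-4}\ell^{-1}.
\]
At $\tau=0$ we have $\zeta=\curl\psi_0$, and so $\norm{\rho\zeta}^2\le CL^{2k-4}\ell_0$. Using \eqref{e:timeint} and $\int_0^{\tau_1}\ep\ell^{-1}\le2L$, we conclude that
\begin{equation}\label{e:final}
\norm{\rho\zeta(\tau_1)}^2+\ep\int_0^{\tau_1}\norm{\rho\curl\zeta}^2\,d\tau\le CL^{2k-3}.
\end{equation}
Together with \eqref{e:velocity} and \eqref{e:divcurl}, this proves \eqref{e:weighted}.

\smallskip\noindent\textbf{Step 5: The $L^1$ bounds.}
Choose $k\in(\gamma+1/2,3/2)$. For $\gamma'\in\{0,\gamma\}$ we have $\norm{\vr^{\gamma'-k-1}}\le C\ell^{\gamma'-k+1/2}$. By \eqref{e:weighted} and the Cauchy-Schwarz inequality,
\[
\int_\Omega\big(\vr^{\gamma'}|\nabla\phi|+\vr^{\gamma'-1}|\phi|\big)\le C\ell^{\gamma'-1}.
\]
In particular, $\norm{\vr^{\gamma'}\phi}_{W^{1,1}}\le C\ell^{\gamma'-1}$ and $\norm\phi_{L^1}\le C\ell^{\gamma-1}$. Since $W\le1+h^{-\gamma}\vr^\gamma$ and $\ell\le Ch$, these bounds and \eqref{e:trace} give \eqref{e:key}.

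For \eqref{e:key2}, consider the times at which $L/2\le\ell\le L$. They form an interval $I_L$ of length at most $L^2/\ep$. By \eqref{e:final},
\[
\ep\int_{I_L}\int_\Omega\vr^\gamma|\curl\zeta|\le C\ep\Big(\frac{L^2}\ep\Big)^{1/2}\Big(\frac{L^{2k-3}}\ep\Big)^{1/2}L^{\gamma-k+1/2}=CL^\gamma.
\]
Summing over dyadic values of $L\le Ch$ gives $\ep\int_0^t\int_\Omega\vr^\gamma|\curl\zeta|\le Ch^\gamma$. Finally, $\int_\Omega\curl\zeta=\int_\Gamma\n\times\zeta=0$, so
\[
|(F,\curl\zeta)|=|(F-F(X),\curl\zeta)|\le\norm F_{C^\gamma}\int_\Omega\vr^\gamma|\curl\zeta|.
\]
This proves \eqref{e:key2}. \qed

\section{Some lemmas}\label{A:lemmas}

\noindent The first lemma consists of classical facts; for those on the Hodge Laplacian, see \cite[Chapter 5]{Ta}.

\begin{lemma}\label{L:standard}
Let $\Gamma$ be of class $C^5$.
\begin{enumerate}
\item {\rm(Friedrichs' inequality)} If $v\in H^1$ and $v\cdot\n=0$ on $\Gamma$, then $\norm{\nabla v}\le C(\norm{\curl v}+\norm{\dv v}+\norm v)$.
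\item The operator $-\Delta$, with domain $\{\psi\in H^2:\psi\cdot\n=0,\ (\curl\psi)\times\n=0\text{ on }\Gamma\}$, is self-adjoint and nonnegative on $L^2(\Omega)^3$.
\item The projection $\PP$ is bounded on $H^1$, on $H^2$, and on $C^\gamma$ for $0<\gamma<1$.
\item We have $\norm v_{L^2(\Gamma)}^2\le C\norm v\norm v_{H^1}$ and, for $0<h\le1$,
\begin{equation}\label{e:trace}
\int_\Gamma|v|+\frac1h\int_\Omega e^{-d/h}|v|\le C\norm v_{W^{1,1}(\Omega)}.
\end{equation}
\end{enumerate}
\end{lemma}

Inequality \eqref{e:trace} follows by applying the $W^{1,1}$ trace inequality on the level sets of $d$ near $\Gamma$ and integrating. The next lemma is a version of Stein's theorem \cite{St} on singular integrals with power weights.

\begin{lemma}\label{L:Leray}
Let $0\le k<3/2$, $L>0$, $\bar x\in\overline\Omega$, and $\rho=(L^2+|x-\bar x|^2)^{k/2}$. Then $\norm{\rho\PP F}\le C\norm{\rho F}$, where $C$ depends only on $\Omega$ and $k$.
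\end{lemma}

\begin{proof}
Let $\mathbb Q=I-\PP$, and for $j\ge0$ let
\[
A_j=\{x\in\Omega:2^jL\le(L^2+|x-\bar x|^2)^{1/2}<2^{j+1}L\}.
\]
Suppose that $F$ is supported in $A_j$ and that $x\in A_i$ with $i\le j-2$. Then $\mathbb QF=\nabla p$, where $p$ is harmonic in $\Omega\cap B(x,2^{j-1}L)$ and has zero normal derivative on the part of $\Gamma$ in that ball. The local gradient estimate for the Neumann problem gives
\[
|\nabla p(x)|\le C(2^jL)^{-3/2}\norm{\nabla p}\le C(2^jL)^{-3/2}\norm F.
\]
Hence $1_{A_i}\mathbb Q1_{A_j}$ has norm at most $C2^{-3|i-j|/2}$ on $L^2$. The same bound holds for $i\ge j+2$ because $\mathbb Q$ is self-adjoint, and for $|i-j|\le1$ because $\mathbb Q$ is bounded. Since $\rho$ is comparable to $(2^jL)^k$ on $A_j$ and $k<3/2$, Schur's test completes the proof.
\end{proof}

\begin{lemma}\label{L:Gronwall}
If $y\ge0$ is bounded and measurable on $[0,T]$ and $y(t)\le A+C_1\int_0^ty(s)(t-s)^{-1/2}\,ds$, then $y\le CA$, where $C$ depends only on $C_1$ and $T$.
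\end{lemma}

\begin{proof}
Substituting the inequality into itself gives $y(t)\le(1+2C_1\sqrt T)A+\pi C_1^2\int_0^ty$. Apply Gronwall's inequality.
\end{proof}

\end{document}
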